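\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SP}{\mathrm{SP}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\aff}{\operatorname{aff}}

\title{Projective measurements, unitary channels and semidefinite programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A quantum measurement on $\C^d$ is projectively simulable if it is a convex combination of projective measurements. Oszmaniec, Guerini, Wittek and Ac\'in described these measurements by semidefinite programs for $d\le3$, and asked whether this can be done in every dimension. We show that it cannot be done for any $d\ge4$, whatever the size of the program. This disproves a conjecture of Brinster et al.\ on the collapse of a semidefinite hierarchy. The same method shows that the mixed unitary channels on $\C^d$ have a semidefinite description if and only if $d\le2$. Both results extend to hyperbolic programming, and in both cases the moment relaxations converge at most polynomially fast. The proofs exhibit explicit singular faces of the two convex sets.
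\end{abstract}

\maketitle

\section{Introduction}

Birkhoff's theorem says that the convex hull of the permutation matrices is the set of doubly stochastic matrices. Random mixtures of reversible classical operations can therefore be recognized by linear inequalities. Quantum theory has two basic questions of this kind. Which measurements are mixtures of projective measurements? Which channels are mixtures of unitary channels? Such mixtures can be implemented with classical randomness and no auxiliary quantum system. The natural replacement for linear inequalities here is a linear matrix inequality, possibly with additional variables. A set described in this way is called a \emph{spectrahedral shadow}.

Mixtures of projective measurements were studied by Oszmaniec, Guerini, Wittek and Ac\'in \cite{OGWA}. They gave semidefinite descriptions in dimensions two and three, and asked whether such descriptions exist in arbitrary dimension. Semidefinite necessary conditions in higher dimensions were found in \cite{Cob}. Brinster et al.\ \cite{Bri} constructed a convergent hierarchy of semidefinite programs, and conjectured that in dimension $d$ it is exact at level $d$. We answer the question of \cite{OGWA} negatively, and disprove the conjecture, for every $d\ge4$.

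For channels the analogue of Birkhoff's theorem holds in dimension two, where every unital channel is mixed unitary, and fails from dimension three on \cite{LS}. Mendl and Wolf \cite{MW} pointed out that an operational test for mixed unitarity is missing for $d\ge3$. Necessary conditions are given in \cite{MW,BBS}. Lee and Watrous \cite{LW} proved that the membership problem is NP-hard when $d$ is part of the input. This leaves room for an exact semidefinite description in each fixed dimension. We show that there is none for any $d\ge3$.

The first convex semialgebraic sets that are not spectrahedral shadows were found by Scheiderer \cite{Sch}. Later examples include separable states \cite{Faw} and copositive matrices \cite{BKT}. These proofs start from a nonnegative polynomial that is not a sum of squares. Our sets are convex hulls of small homogeneous manifolds and carry few linear functions, and we look at their faces instead. From \cite{Sch,Faw} we take the idea that a semidefinite description produces functions that are smooth at a generic point. We show that, because of the symmetry, every affine function that is nonnegative on a face must then have smooth nonnegative local extensions to the manifold. A singularity of the face can prevent this. Singular points were used by Gouveia and Netzer \cite{GN}, and by Omar and Osserman \cite{OO}, to show that particular sum of squares relaxations are not exact. In our setting they rule out all semidefinite descriptions.

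\subsection{Main Results in Detail}

A \emph{measurement} (POVM) on $\C^d$ with $n$ outcomes is a tuple $M=(M_1,\dots,M_n)$ of positive semidefinite $d\times d$ matrices with sum $I$. It is \emph{projective} if all $M_i$ are orthogonal projections, where zero is allowed. Let $\SP(d,n)$ be the convex hull of the projective measurements. By \cite{OGWA} this is the set of measurements that can be simulated by projective measurements, classical randomness and classical post-processing.

For $U\in U(d)$ let $\Ad_U$ be the channel $X\mapsto UXU^*$. The convex hull of these channels is the set $\MU(d)$ of \emph{mixed unitary channels}.

\begin{theorem}\label{thmSP}
Let $n\ge4$. Then $\SP(d,n)$ is a spectrahedral shadow if and only if $d\le3$.
\end{theorem}

\begin{theorem}\label{thmMU}
$\MU(d)$ is a spectrahedral shadow if and only if $d\le2$.
\end{theorem}

The negative statements hold for a larger class of cones. A convex set has a \emph{lift} over a closed convex cone $\K$ if it equals $\pi(\K\cap H)$ for an affine subspace $H$ and an affine map $\pi$. Spectrahedral shadows are the sets with a lift over a positive semidefinite cone. The cone $\K$ is \emph{nice} if every linear function that is nonnegative on a face of $\K$ agrees on that face with a linear function that is nonnegative on $\K$. All hyperbolicity cones, and in particular the positive semidefinite cones, are semialgebraic and nice \cite{Lou,LRS}.

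We also bound the quality of the standard approximations. Let $X\subset\R^N$ be the set of projective measurements or the set of unitary channels, and let $C$ be its convex hull. The $m$-th \emph{moment relaxation} $C_m\supseteq C$ consists of the points $(\Lambda(x_1),\dots,\Lambda(x_N))$. Here $\Lambda$ runs over the linear functionals on polynomial functions of degree at most $2m$ on $X$ such that $\Lambda(1)=1$ and $\Lambda(p^2)\ge0$ for $\deg p\le m$.

\begin{theorem}\label{thmGeneral}
Let $C=\SP(d,n)$ with $d,n\ge4$, or let $C=\MU(d)$ with $d\ge3$.
\begin{enumerate}
\item[(a)] $C$ has no lift over any nice semialgebraic cone.
\item[(b)] There are $c,\kappa>0$ such that, for every $m\ge1$, the set $C_m$ contains a point at distance at least $cm^{-\kappa}$ from $C$.
\end{enumerate}
\end{theorem}

For a measurement $M$ put $M^{(t)}_i=tM_i+(1-t)\tr(M_i)I/d$. The \emph{critical visibility} $t(M)$ is the largest $t\le1$ with $M^{(t)}\in\SP(d,n)$. Level $m$ of the hierarchy of \cite{Bri} computes an upper bound $H_m(M)$ for $t(M)$. The conjecture made there is that $H_d(M)=t(M)$ for all $M$.

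\begin{cor}\label{corHier}
Let $d,n\ge4$. There are $c,\kappa>0$ such that for every level $m$ some measurement $M$ on $\C^d$ with $n$ outcomes satisfies $H_m(M)\ge1$ and $t(M)\le1-cm^{-\kappa}$.
\end{cor}

\begin{ex}\label{exTac}
The obstruction is already visible in the plane. The function $y$ is nonnegative on the union of the line $y=0$ and the parabola $y=x^2$. No smooth nonnegative function near the origin agrees with it on this union. Such a function would have a critical point at the origin, so its second derivatives along the two tangent curves would be equal, whereas they are $0$ and $2$. We will find the same configuration in a face of $\SP(4,4)$.
\end{ex}

\begin{rem}
Every measurement with two outcomes is a mixture of projective ones, so $\SP(d,2)$ is a spectrahedron. We do not decide the case of exactly three outcomes in dimension $d\ge4$.
\end{rem}

\section{Lifts and smooth extensions from faces}\label{secLifts}

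In this section and the next, $X\subset\R^N$ is a compact semialgebraic set and $C$ is its convex hull. A unitary group $G$ acts linearly and algebraically on $\R^N$ and preserves $X$. We fix an orbit $\OO\subseteq X$, which is a smooth semialgebraic manifold. In the applications $G=U(d)$ acts on measurements by conjugation and on channels by composition with $\Ad_U$.

\begin{prop}\label{propExt}
Suppose that $C$ has a lift over a nice semialgebraic cone. Let $F$ be a face of $C$, let $o\in F\cap\OO$, and let $\ell$ be an affine function that is nonnegative on $F$. Then there is a smooth nonnegative function on a neighborhood $W$ of $o$ in $\OO$ that agrees with $\ell$ on $F\cap W$.
\end{prop}

\begin{proof}
Write $C=\pi(\K\cap H)$. By semialgebraic choice there is a semialgebraic map $\sigma:\OO\to\K\cap H$ with $\pi(\sigma(x))=x$. A semialgebraic map on $\OO$ is smooth on a dense open subset \cite{BCR}. Since $G$ is transitive on $\OO$, there is $g\in G$ such that $\sigma$ is smooth near $go$. The statement for $(F,o,\ell)$ is equivalent to the statement for $(gF,go,\ell\circ g^{-1})$. So we may assume that $\sigma$ is smooth near $o$.

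The set $\tilde F=\K\cap H\cap\pi^{-1}(F)$ is a face of $\K\cap H$. Choose $z$ in its relative interior, and let $\Phi$ be the face of $\K$ that has $z$ in its relative interior. Then $\Phi\cap H$ is also a face of $\K\cap H$ with $z$ in its relative interior. Hence $\Phi\cap H=\tilde F$.

The affine function $\ell\circ\pi$ is nonnegative on $\Phi\cap H$, and $H$ meets the relative interior of $\Phi$. By Lagrange duality \cite[Theorem 28.2]{Roc} there is an affine function $e$ vanishing on $H$ such that $\ell\circ\pi-e\ge0$ on $\Phi$. Write $\ell\circ\pi-e=b+b_0$ with $b$ linear and $b_0$ constant. Since $\Phi$ is a cone, $b_0\ge0$ and $b\ge0$ on $\Phi$. Since $\K$ is nice, there is a linear function $b'\ge0$ on $\K$ that agrees with $b$ on $\Phi$. Put
\[
f(x)=b'(\sigma(x))+b_0,\qquad x\in\OO.
\]
This function is nonnegative and is smooth near $o$. For $x\in F\cap\OO$ we have $\sigma(x)\in\Phi\cap H$, so $f(x)=\ell(\pi(\sigma(x)))=\ell(x)$.
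\end{proof}

The use of duality and niceness above follows the factorization theorem of Gouveia, Parrilo and Thomas \cite{GPT}. The point here is that one map $\sigma$ serves all faces at once.

By a \emph{rational arc} we mean a map $[-a,a]\to\R^N$, with $a>0$, whose coordinates are rational functions without poles on $[-a,a]$.

\begin{de}\label{dePinched}
A face $F$ of $C$ is \emph{pinched} if there are an affine function $\ell\ge0$ on $F$ and rational arcs $\gamma_0,\dots,\gamma_k$ in $F\cap\OO$, with $k\ge1$ and a common point $o=\gamma_j(0)$, such that
\begin{enumerate}
\item[(i)] $\gamma_0'(0)$ lies in the span of $\gamma_1'(0),\dots,\gamma_k'(0)$,
\item[(ii)] $\ell\circ\gamma_j=0$ for $j=1,\dots,k$,
\item[(iii)] $(\ell\circ\gamma_0)''(0)>0$.
\end{enumerate}
\end{de}

\begin{prop}\label{propNoLift}
If $C$ has a pinched face, then it has no lift over a nice semialgebraic cone.
\end{prop}

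\begin{proof}
Otherwise Proposition \ref{propExt} gives a smooth nonnegative extension $f$ of $\ell$ near $o$. By (ii) we have $f(o)=0$, so $o$ is a minimum of $f$. The Hessian of $f$ at $o$ is therefore a well-defined positive semidefinite quadratic form $h$ on the tangent space of $\OO$, and
\[
h(\gamma_j'(0))=(f\circ\gamma_j)''(0)=(\ell\circ\gamma_j)''(0).
\]
The zeros of $h$ form a linear subspace. By (ii) and (i) this subspace contains $\gamma_0'(0)$, which contradicts (iii).
\end{proof}

\section{Pinched faces and moment relaxations}

We now make the argument quantitative. The tool is Markov's inequality: a real polynomial $h$ of degree at most $e$ satisfies $\|h'\|_J\le(e^2/b)\|h\|_J$ on $J=[-b,b]$, where $\|\cdot\|_J$ is the supremum norm. Its use for lower bounds on degrees of sums of squares goes back to Stengle \cite{Ste}. Implied constants in this section do not depend on $m$ or $\delta$.

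\begin{lemma}\label{lemMarkov}
Let $\gamma:[-a,a]\to\R^N$ be a rational arc. For every polynomial map $p$ of degree at most $m$ from $\R^N$ to a Euclidean space, $g=p\circ\gamma$ satisfies
\[
|g'(0)|=O\big(m^3\|g\|_{[-a,a]}\big),\qquad |g''(0)|=O\big(m^6\|g\|_{[-a,a]}\big),
\]
with constants depending only on $\gamma$.
\end{lemma}

\begin{proof}
Pairing with unit vectors, we may assume that $p$ is real valued. Let $D$ be a common denominator of the coordinates of $\gamma$, with $D(0)=1$ and no zeros on $[-a,a]$. Then $g=h/D^m$, where $h$ is a polynomial of degree $O(m)$. On $J=[-a/m,a/m]$ we have $D^m=O(1)$, so $\|h\|_J=O(\|g\|_{[-a,a]})$. Markov's inequality gives $\|h'\|_J=O(m^3\|h\|_J)$ and $\|h''\|_J=O(m^6\|h\|_J)$. The first two derivatives of $D^{-m}$ at $0$ are $O(m)$ and $O(m^2)$. The product rule finishes the proof.
\end{proof}

\begin{lemma}\label{lemSOS}
Let $F$ be a pinched face, and let $Z$ be the union of its arcs. There is $c_0>0$ such that, for all $m\ge1$ and $0<\delta\le c_0m^{-12}$, the function $\ell+\delta$ does not agree on $Z$ with a sum of squares of polynomials of degree at most $m$.
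\end{lemma}

\begin{proof}
Suppose that $\delta\le1$ and $\ell+\delta=|p|^2$ on $Z$, with $p$ a vector of polynomials of degree at most $m$. Put $g_j=p\circ\gamma_j$. For $j\ge1$ we have $|g_j|=\sqrt\delta$ identically, so $|g_j'(0)|=O(m^3\sqrt\delta)$ by Lemma \ref{lemMarkov}. By (i) and the chain rule, also $|g_0'(0)|=O(m^3\sqrt\delta)$. Moreover $|g_0(0)|=\sqrt\delta$. Since $|g_0|=O(1)$ on its interval, Lemma \ref{lemMarkov} gives $|g_0''(0)|=O(m^6)$. Hence
\[
(\ell\circ\gamma_0)''(0)=2|g_0'(0)|^2+2\langle g_0(0),g_0''(0)\rangle=O(m^6\sqrt\delta).
\]
The left side is a positive constant, so $\delta m^{12}$ is bounded away from zero.
\end{proof}

\begin{prop}\label{propRate}
If $C$ has a pinched face, then there are $c,\kappa>0$ such that each $C_m$ contains a point at distance at least $cm^{-\kappa}$ from $C$.
\end{prop}

\begin{proof}
Let $V_m$ be the space of functions on $Z$ given by polynomials of degree at most $m$. Let $\Sigma_m\subset V_{2m}$ be the cone of sums of squares of elements of $V_m$. After choosing a basis of $V_m$, this cone is a linear image of a positive semidefinite cone. No nonzero positive semidefinite matrix maps to the zero function, so $\Sigma_m$ is closed.

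Put $\delta=c_0m^{-12}$. By Lemma \ref{lemSOS} some linear functional $\Lambda$ on $V_{2m}$ is nonnegative on $\Sigma_m$ and negative at $\ell+\delta$. After adding a small positive multiple of evaluation at $o$ and rescaling, we have $\Lambda(1)=1$. Since $Z\subseteq X$, the point $x^*=(\Lambda(x_1),\dots,\Lambda(x_N))$ lies in $C_m$. It satisfies $\ell(x^*)<-\delta$. Since $Z\subseteq F$, it also lies in the affine hull $\aff F$.

As $F$ is a face, $C\cap\aff F=F$. Thus on the compact set $C$ the function $\max(0,-\ell)$ vanishes wherever $\dist(\cdot,\aff F)$ does. The \L ojasiewicz inequality \cite[Corollary 2.6.7]{BCR} gives $K>0$ and $0<\theta\le1$ such that
\[
-\ell(y)\le K\dist(y,\aff F)^\theta\qquad\text{for all }y\in C.
\]
Let $y\in C$ be nearest to $x^*$, and put $\varepsilon=|x^*-y|$. Then
\[
\delta<-\ell(x^*)\le-\ell(y)+O(\varepsilon)\le K\varepsilon^\theta+O(\varepsilon).
\]
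This proves the claim with $\kappa=12/\theta$.
\end{proof}

\section{A pinched face of the simulable measurements}\label{secSP}

We construct a face in which the first projection moves along a line and a circle that are tangent to each other. Let $d,n\ge4$, and regard $\C^4$ as the span of the first four standard basis vectors $e_1,\dots,e_4$ of $\C^d$. Inner products are conjugate linear in the first argument. Put
\[
L_1=\operatorname{span}\{e_1,e_3\},\qquad L_2=\operatorname{span}\{g_1,g_2\},\qquad g_1=(1,1,0,0),\quad g_2=(0,0,1,2).
\]
The matrix of inner products of $e_1,e_3$ with $g_1,g_2$ is the identity. The vectors
\[
A=(1,-1,2,-1),\qquad B=(0,-2,0,1)
\]
satisfy $A\perp L_2$, $B\perp L_1$, $|A|^2=7$, $|B|^2=5$ and $\langle A,B\rangle=1$. Let $s_3,s_4$ be the two real roots of $z^2-72z-1225$, and set
\[
w_3=25A+s_3B,\qquad w_4=25A+s_4B.
\]
Let $E_i$ be the orthogonal projection onto $L_i$. The linear function
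\begin{equation}\label{eqq}
q(M)=\tr\big(M_1(I-E_1)\big)+\tr\big(M_2(I-E_2)\big)+\langle w_3,M_3w_3\rangle+\langle w_4,M_4w_4\rangle+\sum_{j>4}\tr M_j
\end{equation}
is nonnegative on measurements. Its zero set $F$ in $\SP(d,n)$ is a face. This face is the convex hull of the projective measurements $P$ with
\begin{equation}\label{eqFace}
\operatorname{ran}P_1\subseteq L_1,\qquad \operatorname{ran}P_2\subseteq L_2,\qquad P_3w_3=0,\qquad P_4w_4=0,\qquad P_j=0\ \ (j>4).
\end{equation}

For $\xi\in\C$ consider the orthogonal vectors
\[
u=(1,0,\xi,0)\in L_1,\qquad v=(-\bar\xi,-\bar\xi,1,2)\in L_2 .
\]
Note that $v$ spans $L_2\cap u^\perp$. Let $P_1(\xi)$ and $P_2(\xi)$ be the projections onto $u$ and $v$, and put $Q(\xi)=I-P_1(\xi)-P_2(\xi)$.

\begin{lemma}\label{lemCurve}
For all $\xi\in\C$,
\[
\langle w_3,Q(\xi)w_4\rangle=\frac{75\,(3-4\operatorname{Re}\xi)\,(9-16|\xi|^2)}{(1+|\xi|^2)(5+2|\xi|^2)}.
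\]
Moreover $Q(3/4)w_3\ne0$.
\end{lemma}

\begin{proof}
Write $Q=Q(\xi)$, $r=|\xi|^2$ and $T=3-4\operatorname{Re}\xi$. We have $|u|^2=1+r$ and $|v|^2=5+2r$. Since $A\perp v$ and $B\perp u$,
\begin{align*}
\langle A,QA\rangle&=7-\frac{|1+2\xi|^2}{1+r}=3+\frac{T}{1+r},\\
\langle B,QB\rangle&=5-\frac{|2+2\bar\xi|^2}{5+2r}=3+\frac{2T}{5+2r},\\
\langle A,QB\rangle&=\langle B,QA\rangle=1 .
\end{align*}
Using $s_3+s_4=72$ and $s_3s_4=-1225$ we obtain
\[
\langle w_3,Qw_4\rangle=625\Big(3+\frac{T}{1+r}\Big)+25\cdot72-1225\Big(3+\frac{2T}{5+2r}\Big)
=T\Big(\frac{625}{1+r}-\frac{2450}{5+2r}\Big).
\]
The formula follows because $625(5+2r)-2450(1+r)=75(9-16r)$. At $\xi=3/4$ the Gram matrix of $QA$ and $QB$ is $\left(\begin{smallmatrix}3&1\\1&3\end{smallmatrix}\right)$. So these two vectors are independent, and $Qw_3\ne0$.
\end{proof}

\begin{lemma}\label{lemEll}
The affine function
\begin{equation}\label{eqell}
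\ell(M)=16\langle e_3,M_1e_3\rangle-9\langle e_1,M_1e_1\rangle+9\,(2-\tr M_1-\tr M_2)
\end{equation}
is nonnegative on $F$.
\end{lemma}

\begin{proof}
It suffices to consider a projective measurement $P$ satisfying \eqref{eqFace}. The inner product pairs $L_1$ and $L_2$ nondegenerately, and $P_1P_2=0$. Hence $\tr P_1+\tr P_2\le2$. The first two terms of $\ell(P)$ add up to at least $-9$. So $\ell(P)\ge0$ if $\tr P_1+\tr P_2\le1$.

Suppose that $\tr P_1+\tr P_2=2$. If $P_1$ is $0$, $E_1$ or the projection onto $e_3$, then $\ell(P)$ is $0$, $7$ or $16$. In all remaining cases $P_1=P_1(\xi)$ and $P_2=P_2(\xi)$ for some $\xi\in\C$, and
\begin{equation}\label{eqellxi}
\ell(P)=\frac{16|\xi|^2-9}{1+|\xi|^2}.
\end{equation}
Now $Q(\xi)=P_3+P_4$, so \eqref{eqFace} gives $\langle w_3,Q(\xi)w_4\rangle=0$. By Lemma \ref{lemCurve}, either $\operatorname{Re}\xi=3/4$ or $|\xi|=3/4$. In both cases $|\xi|\ge3/4$, and so $\ell(P)\ge0$.
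\end{proof}

\begin{prop}\label{propSP}
For $d,n\ge4$ the face $F$ of $\SP(d,n)$ is pinched.
\end{prop}

\begin{proof}
For $\xi$ near $3/4$ the vector $Q(\xi)w_3$ is nonzero. Let $P_4(\xi)$ be the projection onto it, and put $P_3(\xi)=Q(\xi)-P_4(\xi)$. Then
\[
P(\xi)=(P_1(\xi),P_2(\xi),P_3(\xi),P_4(\xi),0,\dots,0)
\]
is a projective measurement with ranks $(1,1,d-3,1,0,\dots,0)$. The projective measurements with these ranks form one orbit $\OO$ of $U(d)$. The entries of $P(\xi)$ are rational functions of $\operatorname{Re}\xi$ and $\operatorname{Im}\xi$ without poles near $3/4$.

We have $P_4(\xi)w_3=Q(\xi)w_3$, so $P_3(\xi)w_3=0$. Also $P_4(\xi)w_4=0$ exactly when $\langle w_3,Q(\xi)w_4\rangle=0$. By Lemma \ref{lemCurve}, for small real $\tau$ the arcs
\[
\gamma_0(\tau)=P\Big(\frac34\,(1+2i\tau)\Big),\qquad \gamma_1(\tau)=P\Big(\frac34\cdot\frac{1+i\tau}{1-i\tau}\Big)
\]
therefore lie in $F\cap\OO$. At $\tau=0$ the two arguments have the same value $3/4$ and the same derivative $3i/2$. Hence $\gamma_0(0)=\gamma_1(0)$ and $\gamma_0'(0)=\gamma_1'(0)$. By \eqref{eqellxi},
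\[
\ell(\gamma_1(\tau))=0,\qquad \ell(\gamma_0(\tau))=\frac{576\,\tau^2}{25+36\tau^2}.
\]
Together with Lemma \ref{lemEll}, this verifies Definition \ref{dePinched}.
\end{proof}

\begin{rem}
The proof also applies to the convex hull of the rank one projective measurements with $d\ge4$ outcomes, for which a hierarchy is given in \cite{Li}. One replaces the conditions $P_j=0$ by $P_j=e_je_j^*$ for $j>4$, and carries out the construction inside $\C^4$. So this set is not a spectrahedral shadow either.
\end{rem}

\section{A pinched face of the mixed unitary channels}

For channels we use four arcs through one point whose tangent vectors are linearly dependent. The entries of $\Ad_U$ are the products $U_{ij}\overline{U_{kl}}$. Hence every Hermitian form in $U$ is a linear function of $\Ad_U$. The unitary channels form a single orbit $\OO$.

Let $L$ be the space of complex symmetric $3\times3$ matrices with constant diagonal. Put
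\[
v_0=(1,1,1),\quad v_1=(-1,1,1),\quad v_2=(1,-1,1),\quad v_3=(1,1,-1),
\]
and let $\Pi_j$ be the orthogonal projection onto $v_j$. Then $\Pi_j\in L$ and $\sum_j\Pi_j=\frac43I$.

\begin{lemma}\label{lemUnitaries}
The unitary matrices in $L$ are the matrices $\mu(I+(z-1)\Pi_j)$ with $|\mu|=|z|=1$ and $0\le j\le3$.
\end{lemma}

\begin{proof}
These matrices are unitary and lie in $L$. Conversely, let $U\in L$ be unitary. The space $L$ contains $I$ and is closed under taking adjoints, so it contains $U^{-1}$, $I$ and $U$. Since $U$ has at most three eigenvalues, every function on its spectrum is a linear combination of $z^{-1}$, $1$ and $z$. Therefore all spectral projections of $U$ lie in $L$.

A rank one orthogonal projection in $L$ is symmetric and Hermitian, hence real. Its diagonal is constant, so it is one of the $\Pi_j$. No two of the $v_j$ are orthogonal, so $U$ has at most one simple eigenvalue. Thus $U$ is scalar, or its spectral projections are $\Pi_j$ and $I-\Pi_j$ for some $j$.
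\end{proof}

\begin{prop}\label{propMU}
For $d\ge3$ the set $\MU(d)$ has a pinched face.
\end{prop}

\begin{proof}
Let $L_d=\{Y\oplus\lambda I_{d-3}:Y\in L,\ \lambda\in\C\}$. The squared Frobenius distance from $U$ to $L_d$ is a positive semidefinite Hermitian form. It exposes a face $F$ of $\MU(d)$, which is the convex hull of the $\Ad_U$ with $U\in L_d$ unitary. Define a linear function $\ell$ by
\[
\ell(\Ad_U)=|U_{12}+U_{13}+U_{23}|^2-|U_{12}|^2 .
\]
The entries of $3\Pi_0$ above the diagonal are $1,1,1$. For $j\ge1$ those of $3\Pi_j$ are $1,-1,-1$ in some order. So for $U=\mu(I+(z-1)\Pi_j)\oplus\lambda I_{d-3}$ we get
\begin{equation}\label{eqMU}
\ell(\Ad_U)=\begin{cases}\frac89|z-1|^2&\text{if }j=0,\\[2pt] 0&\text{if }j=1,2,3.\end{cases}
\end{equation}
By Lemma \ref{lemUnitaries}, $\ell$ is nonnegative on $F$.

Put $z(\tau)=(1+i\tau)/(1-i\tau)$, and consider the rational arcs $\gamma_j(\tau)=\Ad_{U_j(\tau)}$ in $F\cap\OO$, where
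\[
U_j(\tau)=\big(I+(z(\tau)-1)\Pi_j\big)\oplus z(\tau/3)I_{d-3}.
\]
They all pass through the identity channel at $\tau=0$, and $\gamma_j'(0)$ is the map $Y\mapsto[U_j'(0),Y]$. The matrix $\sum_jU_j'(0)=\frac{8i}3I_d$ is scalar, so $\sum_j\gamma_j'(0)=0$. This is condition (i). Conditions (ii) and (iii) follow from \eqref{eqMU}, since $|z(\tau)-1|^2=4\tau^2/(1+\tau^2)$.
\end{proof}

\section{Proofs of main theorems}

\begin{proof}[Proof of Theorem \ref{thmGeneral}]
By Propositions \ref{propSP} and \ref{propMU} the set $C$ has a pinched face. Part (a) follows from Proposition \ref{propNoLift}, and part (b) from Proposition \ref{propRate}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmSP} and \ref{thmMU}]
The negative statements are special cases of Theorem \ref{thmGeneral}(a). The positive statements are known, and the case $d=1$ is trivial. By \cite{OGWA}, $\SP(2,n)$ is the convex hull of the measurements with at most two nonzero effects. To obtain $\SP(3,n)$ one adds the measurements with three nonzero effects of trace one. In both cases we have the convex hull of finitely many compact spectrahedra, which is a spectrahedral shadow. By \cite{LS}, $\MU(2)$ is the spectrahedron of unital channels.
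\end{proof}

\begin{proof}[Proof of Corollary \ref{corHier}]
Level $m$ of the hierarchy of \cite{Bri} has positive semidefinite unknowns $R_{i_1\dots i_m}$ acting on $(\C^d)^{\otimes m}$. They are tied to the measurement by linear equations. These equations hold whenever the measurement is a projective measurement $P$ and $R_{i_1\dots i_m}=P_{i_1}\otimes\dots\otimes P_{i_m}$. The number $H_m(M)$ is the largest $t$ for which the system has a solution for $M^{(t)}$.

Let $M\in C_m$ be the point given by Theorem \ref{thmGeneral}(b), with functional $\Lambda$. Applying $\Lambda$ entrywise, we have $M_i=\Lambda(P_i)$, and we set
\[
R_{i_1\dots i_m}=\Lambda(P_{i_1}\otimes\dots\otimes P_{i_m}).
\]
The matrix $E=P_{i_1}\otimes\dots\otimes P_{i_m}$ is an orthogonal projection. So for each vector $w$ the function $\langle w,Ew\rangle=|Ew|^2$ is a sum of squares of real polynomials of degree at most $m$ in $P$. Hence $R_{i_1\dots i_m}\succeq0$. In the same way $M_i\succeq0$, and $\sum_iM_i=I$, so $M$ is a measurement. The linear equations are preserved by $\Lambda$. Therefore $H_m(M)\ge1$.

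On the other hand $M^{(t(M))}$ lies in $\SP(d,n)$, and its distance from $M$ is at most a constant times $1-t(M)$. So $1-t(M)\ge cm^{-\kappa}$ after decreasing $c$.
\end{proof}

\subsection{Explicit example}

The face of Section \ref{secSP} gives inequalities for simulable measurements that need sum of squares proofs of arbitrarily large degree. Let $d=n=4$, and let $q$ and $\ell$ be as in \eqref{eqq} and \eqref{eqell}. Fix $\delta>0$. By Lemma \ref{lemEll}, $q$ is strictly positive on the compact subset of $\SP(4,4)$ where $\ell\le-\delta$. So for all sufficiently large $\lambda$ the inequality
\[
16\langle e_3,M_1e_3\rangle-9\langle e_1,M_1e_1\rangle+9\,(2-\tr M_1-\tr M_2)+\lambda\,q(M)+\delta\ge0
\]
holds for every projectively simulable $M$. Since $q$ vanishes on both arcs, Lemma \ref{lemSOS} applies to the left side for every $\lambda$. Any representation of it as a sum of squares on the projective measurements must use a polynomial of degree greater than $(c_0/\delta)^{1/12}$.

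\end{document}
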